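\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\up}{\mathcal{U}}
\newcommand{\low}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\pfpart}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\title[Non-involutory invariants of flat 2-bundles]{Non-involutory quantum invariants\\ of flat 2-bundles over 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31, 18G45, 16T05}

\begin{abstract}
Let $\chi$ be a crossed module. We show that every Hopf $\chi$-coalgebra of finite type, over any field, defines an invariant of framed 3-manifolds equipped with a flat 2-bundle with structure 2-group $\chi$. This removes both the involutivity hypothesis and the hypothesis on the characteristic from a theorem of S\"ozer and Virelizier. The framing is necessary in general, but not for involutory or spherical Hopf $\chi$-coalgebras. We also prove that the invariant is unchanged by Drinfeld twists. In particular, all Kuperberg invariants of framed 3-manifolds are gauge invariants of finite-dimensional Hopf algebras, which answers a question of Chang, Ng, and Wang.
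\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kuperberg obtained invariants of 3-manifolds by contracting the structure tensors of a Hopf algebra along a Heegaard diagram. His first construction \cite{Ku1} applies to involutory Hopf algebras of invertible dimension. His second one \cite{Ku2} applies to all finite-dimensional Hopf algebras and requires a framing. The first construction was extended to flat bundles by Virelizier \cite{Vi2}, and then to flat 2-bundles by S\"ozer and Virelizier \cite{SV2}. If the structure 2-group is given by a crossed module $\chi\co E\to H$, such a 2-bundle over $M$ amounts to a homotopy class $g\in[M,B\chi]$. The main theorem of \cite{SV2} produces an invariant $K_A(M,g)$ from a Hopf $\chi$-coalgebra $A=\{A_x\}_{x\in H}$ of finite type under two hypotheses: $A$ is involutory, and the characteristic of the ground field does not divide $\dim A_1$. Together they force $A_1$ to be semisimple and cosemisimple. The recent four-dimensional extension by Bridges \cite{Br} also uses involutory data.

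Here we remove both hypotheses. For any Hopf $\chi$-coalgebra $A$ of finite type over any field $\kk$, we construct an invariant
$$
K_A(M,g,f)\in\kk,
$$
where $f$ is a framing of $M$ and $g\in[M,B\chi]$ is a free homotopy class (Theorem~\ref{thm-main}). It depends on $f$ in general. It does not when $A$ is involutory or spherical (Theorem~\ref{thm-unframed}), and it equals $K_A(M,g)$ whenever the latter is defined. In particular, the hypothesis on the characteristic can be dropped from \cite{SV2} without adding any structure to $M$. For ungraded non-semisimple involutory Hopf algebras, the earlier unframed constructions that we know either restrict the distinguished grouplike elements \cite{KV,MST} or use a $\mathrm{Spin}^c$ structure \cite{LN}. For ungraded spherical Hopf algebras, see \cite{CC,CGPT}.

We then prove that $K_A$ is unchanged by Drinfeld twists of $A$ (Theorem~\ref{thm-twist}). This is of interest even for trivial $\chi$. Chang, Ng, and Wang \cite[Question~1.1]{CNW} asked whether the Kuperberg invariant of every framed 3-manifold depends only on the tensor category of modules of the Hopf algebra. They proved this in genus one and for a family of genus two manifolds, and Chang, Wang, and Zhai \cite{CWZ} treated the Weeks manifold and a framed 3-torus. Corollary~\ref{cor-CNW} gives a positive answer for all framed 3-manifolds.

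Our tensors are a graded reformulation of those of \cite{Ku2}. The idea of reading powers of the antipode from rotation numbers is Kuperberg's, and so is the use of twist fronts. We encode framings by two vector fields, one for each handlebody, and prove the calculus that we need. The main new difficulty is invariance under conjugation by $H$. In \cite{SV2} it is proved by sweeping an additional circle across the Heegaard surface, but outside the cosemisimple case such a circle has value zero. We sweep an open arc instead. Exchanging the roles of the two handlebodies in this argument gives the invariance under Drinfeld twists.

Section~\ref{sect-top} is topological: it presents framings by decorated Heegaard diagrams. Section~\ref{sect-alg} gathers the required identities for integrals. In Section~\ref{sect-inv} we define the invariant, state the three theorems, and prove them.

In what follows, $\kk$ is an arbitrary field and $\chi\co E\to H$ is a crossed module, with action written $(x,e)\mapsto{}^xe$. Algebras are unital and nonzero (see Section~\ref{sect-nonzero}). The letter $M$ denotes a closed connected oriented 3-manifold.

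\section{Decorated Heegaard diagrams}\label{sect-top}

In this section, we recall how Heegaard diagrams present maps to $B\chi$. We then add the data needed to present framings (Theorem~\ref{thm-calculus}).

\subsection{Framed crossed manifolds}
A \emph{framing} of $M$ is a homotopy class of positive trivializations of $TM$. A \emph{framed $\chi$-manifold} is a triple $(M,g,f)$ with $g\in[M,B\chi]$ and $f$ a framing. A \emph{topological invariant} of such triples is a quantity preserved by orientation preserving diffeomorphisms compatible with $g$ and $f$.

We view a frame as a linear map on the imaginary quaternions, sending $\jj,\mathbf{k},\mathbf{i}$ to its three vectors. The group $S^3$ of unit quaternions then acts on frames on the right, through conjugation. An element $z\in S^1\subset\C$ rotates the first two vectors by $2\arg z$. We orient $S^3$ as the boundary of the unit ball of $\C\oplus\C\jj$. Two framings $f,f'$ induce the same spin structure if and only if $f'=f\cdot\delta$ for some $\delta\co M\to S^3$. In this case we put $[f':f]=\deg\delta$. This integer is additive, and it vanishes exactly when $f=f'$.

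\subsection{Colored Heegaard diagrams}\label{sect-labels}
Our Heegaard diagrams $(\Sigma,\up,\low)$ are embedded in $M$, their circles are oriented, and both $\Sigma\setminus\up$ and $\Sigma\setminus\low$ are connected. Thus $M=V_\low\cup(-V_\up)$, where the handlebodies $V_\low$ and $V_\up$ have oriented boundary $\Sigma$. A crossing of an upper circle $u\in\up$ with a lower circle $l\in\low$ is \emph{positive} if $(\dot u,\dot l)$ is a positive basis. There $l$ passes from the right to the left of $u$, and $u$ passes from the left to the right of $l$.

Reading the signed crossings along $l$ from a basepoint gives a word $\omega_l$ in the upper circles. A \emph{$\chi$-labeling} is a pair of maps $\alpha\co\up\to H$ and $\beta\co\low\to E$ such that $\chi(\beta(l))=\alpha(\omega_l)$ for all $l$, and which satisfies the taut identity of \cite[Section~3.7]{SV2}. We will not need the form of this identity. We use the following two results.

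First, by \cite[Theorem~3.1]{SV2}, each $\chi$-labeling represents a class in $[M,B\chi]$ and each class is represented. Two labelings represent the same class if and only if they are related by the \emph{gauge transformations}
\begin{align}
\alpha'(u)&=\chi(d(u))\alpha(u), & \beta'(l)&=d_\alpha(\omega_l)\beta(l), \label{gauge-E}\\
\alpha'(u)&=x^{-1}\alpha(u)x, & \beta'(l)&={}^{x^{-1}}\beta(l). \label{gauge-H}
\end{align}
Here $x\in H$, and $d_\alpha$ is the extension of a map $d\co\up\to E$ to words by the rule $d_\alpha(\omega\omega')=d_\alpha(\omega)\,{}^{\alpha(\omega)}d_\alpha(\omega')$.

Second, by \cite[Theorem~3.2 and its proof]{SV2}, the represented class is preserved by isotopies, handle slides, and stabilizations with trivial new labels, provided that the labels are changed as follows.
\begin{itemize}
\item[(L1)] If the basepoint of $l$ moves forward through a crossing which contributes $x$ to $\alpha(\omega_l)$, then $\beta(l)$ becomes ${}^{x^{-1}}\beta(l)$.
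\item[(L2)] Suppose that an upper circle slides over $u$, and then runs parallel to $u$ with label $x$, or antiparallel with label $x^{-1}$. Then $\alpha(u)$ becomes $x^{-1}\alpha(u)$ if it runs on the right of $u$, and $\alpha(u)x^{-1}$ if it runs on the left.
\item[(L3)] Suppose that $l'$ slides over $l$ by a detour which begins at the basepoint of $l$. Then $\beta(l')$ becomes ${}^x\beta(l)^{\pm1}\beta(l')$. Here $x$ is the product of the signed labels met by $l'$ before the detour, and the sign records the direction of the detour.
\end{itemize}

\subsection{Decorations}\label{sect-decorations}
A \emph{marking} of a Heegaard diagram consists of a basepoint on every circle, distinct from the crossings, a point $\infty$ off the circles, and a positive complex coordinate $z$ centered at each of these points. At a basepoint, the circle is required to be the positively oriented real axis. A \emph{spot} is a small coordinate disk around a marked point. We shrink spots whenever convenient. Let $\Sigma^\circ$ be the complement of the open spots.

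Fix a smooth map $\sigma\co\C^*\to S^1$ of degree $-1$ which depends only on $\arg z$, equals $1$ for $\operatorname{Im}z\ge0$, and passes through $-1$ once, transversally, on the negative imaginary axis. Vector fields are taken up to positive scaling, and $S^1$ acts on them by rotation.

A \emph{decoration} of a marked diagram is a triple $(v_\low,v_\up,r)$ defined off the marked points. Here $v_\low$ and $v_\up$ are nowhere zero vector fields and $r$ is a map to $S^1$. We require that:
\begin{itemize}
\item $v_\low=r^2v_\up$;
\item the triple equals $(\sigma^2,1,\sigma)$ on lower spots, $(1,\sigma^2,\sigma^{-1})$ on upper spots, and $(z^2,z^2,1)$ on the spot of $\infty$;
\item each lower circle has rotation number $-1$ relative to $v_\low$, and each upper circle has rotation number $-1$ relative to $v_\up$.
\end{itemize}
The field $v_\low$ has index $-2$ at the basepoint of $l$. So the left and right push-offs of $l$ have rotation numbers $-1$ and $+1$. This means that \emph{$v_\low$ extends without zeros over the two caps created by surgery of $\Sigma$ along $l$}. The same holds for $v_\up$ and the upper circles.

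The \emph{front} is $C=r^{-1}(-1)$, taken in general position. A point where an oriented curve meets $C$ has sign $\kappa=+1$ if $\arg r$ increases there, and $\kappa=-1$ otherwise. For a closed curve $\gamma$, let $w(\gamma)$ be the sum of these signs, that is, the degree of $r|_\gamma$. The front ends at each basepoint on the right side of the circle. Hence a right push-off meets $C$ once more than its circle does. The extra point has sign $+1$ for an upper circle and $-1$ for a lower circle.

Along $l$, let $\theta_l\in\R$ be the continuous angle from $v_\low$ to $\dot l$ which starts at $0$ at the basepoint. It ends at $-2\pi$. Define $\theta_u$ in the same way, using $v_\up$. The \emph{index} of a crossing $s\in u\cap l$ is
\begin{equation}\label{eq-index}
m(s)=\Bigl\lceil\frac{\theta_u(s)-\theta_l(s)-2\Arg r(s)}{\pi}\Bigr\rceil,\qquad\text{where }\Arg\in(-\pi,\pi).
\end{equation}
The numerator is an angle from $\dot l$ to $\dot u$, so $m(s)$ is even exactly when $s$ is positive.

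\subsection{Twists of decorations}\label{sect-twists}
Let $\gamma\subset\Sigma^\circ$ be an oriented simple closed curve. Let $\tau_\gamma\co\Sigma\to S^1$ be equal to $1$ outside a thin annulus around $\gamma$ and to $-1$ exactly on $\gamma$, with argument increasing by $2\pi$ from left to right. By Poincar\'e duality, the homotopy classes of maps $\Sigma\to S^1$ equal to $1$ on the spots form the group $H_1(\Sigma^\circ)$, and $\tau_\gamma$ corresponds to $[\gamma]$.

A \emph{rim} is a counterclockwise circle just outside a spot. An \emph{$\low$-curve} is a push-off of a lower circle or the rim of an upper spot. The $\low$-curves generate the subgroup $N_\low\subset H_1(\Sigma^\circ)$ of classes having zero intersection number with all lower circles. Indeed, the rim of a lower spot is the difference of two push-offs, the sum of all rims is zero, and $H_1(\Sigma^\circ)$ modulo the rims is $H_1(\Sigma)$. We define $\up$-curves and $N_\up$ symmetrically.

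With $\tau=\tau_\gamma$, a \emph{twist along $\gamma$} replaces $(v_\low,v_\up,r)$ by one of
\begin{align*}
&(\tau^2v_\low,\,v_\up,\,\tau r) &&\text{for an $\low$-curve $\gamma$ (\emph{lower twist}),}\\
&(v_\low,\,\tau^2v_\up,\,\tau^{-1}r) &&\text{for a $\up$-curve $\gamma$ (\emph{upper twist}),}\\
&(\tau v_\low,\,\tau v_\up,\,r) &&\text{for a rim $\gamma$ (\emph{spiral}).}
\end{align*}
A spiral at the basepoint of $l$ adds $2$ to all indices on $l$. A spiral at the basepoint of $u$ subtracts $2$ from all indices on $u$.

\subsection{Example}\label{ex-lens}
On $\R^2/\Z^2$, let $u$ and $l$ be the lines through the origin with directions $(1,0)$ and $(1,p)$, where $p\ge1$. They form a diagram of the suitably oriented lens space $L(p,1)$, with positive crossings $s_k=(k/p,0)$ for $0\le k<p$. Put the basepoint of $l$ just before $s_0$ and that of $u$ just after $s_0$. The corner at $s_0$ between the two basepoints lies on the right of both circles. Put $\infty$ in this corner, and let $C$ be an arc in it which joins the basepoints, with $r=1$ on the circles.

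Both circles have rotation number $-1$ relative to the field $(x_1,x_2)\mapsto e^{2\pi ix_1}$. Rotate this field near the basepoints so that it becomes tangent to the circles there, and create the singularities of indices $-2$ and $2$ inside the corner. This gives $v_\low$, and we put $v_\up=r^{-2}v_\low$. The crossing $s_0$ comes first on $l$ and last on $u$. So, after some spirals,
$$
m(s_0)=0\qquad\text{and}\qquad m(s_k)=2\quad\text{for }k\ne0.
$$
We denote this decorated diagram by $D_p$. In particular, $D_1$ is a diagram of $S^3$.

\subsection{Decorated Heegaard moves}
We consider the following moves on the decorated diagrams of $M$, together with their inverses.
\begin{itemize}
\item[(i)] An ambient isotopy of $M$, or a homotopy of the decoration fixed on the spots.
\item[(ii)] An isotopy of one family of circles which fixes the spots of this family and the spot of $\infty$. The circles may cross the other spots. The decoration is unchanged.
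\item[(iii)] A handle slide away from $\infty$, with the same marking and decoration. A slide is an isotopy across a cap, so it preserves rotation numbers.
\item[(iv)] A stabilization. We remove a disk off the circles on which $r=1$ and the fields are constant. We then glue in $D_1$ minus the spot of $\infty$, using the coordinate $-1/z$, in which the field $z^2$ is constant.
\item[(v)] A twist.
\end{itemize}

\begin{thm}\label{thm-calculus}
One can associate a framing $f_D$ of $M$ with each decorated diagram $D$ of $M$, compatibly with diffeomorphisms, so that the following hold.
\begin{itemize}
\item[(a)] The moves {\rm(i)--(iv)} preserve $f_D$. If $D'$ is obtained from $D$ by a twist along $\gamma$, then the spin structure is preserved and $[f_{D'}:f_D]=w(\gamma)$.
\item[(b)] On any marked diagram, every spin structure of $M$ is induced by some decoration.
\item[(c)] Two decorated diagrams of $M$ which induce the same spin structure are related by a finite sequence of moves.
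\end{itemize}
Moreover, the decorated diagram of genus zero gives the left invariant framing of $S^3$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm-calculus}}
We frame the two handlebodies separately and then interpolate between them.

\pfpart{Framing a handlebody}
The handlebody $V=V_\low$ consists of a collar of $\Sigma$, one 2-handle for each lower circle, and one 3-handle. Let $\xi$ be the usual gradient-like field of this decomposition, directed so that it leaves $V$ through $\Sigma$. It has a zero of index $-1$ in each 2-handle and a zero of index $1$ in the 3-handle. A trajectory joins each zero of the first kind to the corresponding basepoint, and another one joins the last zero to $\infty$.

Parametrize the attaching annuli and the attaching sphere compatibly with the coordinates at these points. Then a neighborhood of each of these trajectories is identified, together with $\xi$, with one of two fixed models. In each model, fix an isotopy which pushes the middle of the spot inward along the trajectory and past the zero. Pull back $\xi$ by the resulting embedding $V\to V$. We obtain a nowhere zero field $\zeta$ on $V$. Along $\Sigma$, it is given by fixed formulas on the lower spots and on the spot of $\infty$, and it is the outward normal elsewhere.

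The parametrizations are unique up to isotopy. An isotopy of attaching maps, fixed near these spots, induces a homotopy of $\zeta$ relative to $\Sigma$. (Recall that a diffeomorphism of a handlebody which fixes the boundary is isotopic to the identity relative to the boundary.) A handle slide is such an isotopy if the sliding handle is attached last. Hence the class of $\zeta$ relative to $\Sigma$ is well-defined and is preserved by the moves (ii) and (iii).

Next we extend $v_\low|_{\Sigma^\circ}$ to a nowhere zero section of $\zeta^\perp$. On the upper spots we use $v_\low$ itself. Any other spot forms, with its pushed-in copy, a sphere around a zero of $\xi$. The Euler number of $\xi^\perp$ on this sphere is twice the index of the zero, and so is equal to the index of $v_\low$ in the spot. Thus the section extends over the pushed-in copy, and we fix such an extension in each model. The remaining obstruction lies in $H^2(V,\Sigma)$ and is detected by meridian disks. Take the disk formed by the trajectories below the left push-off of $l$ and by the cap that they reach. The obstruction vanishes on this disk, because $v_\low$ extends over the cap. The extension is unique up to homotopy, since $H^1(V,\Sigma)=0$.

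We obtain a framing $F_\low$ of $V_\low$ with third vector $\zeta$, and with first vector $v_\low$ on $\Sigma^\circ$. The same construction frames $V_\up$. Negating the third vector gives a positive framing $F_\up$ of $-V_\up$.

\pfpart{Definition of $f_D$}
Write $M=V_\low\cup(\Sigma\times[0,\pi/2])\cup(-V_\up)$. We use $F_\low$ on the first piece, $F_\up\cdot\jj$ on the last one, and
$$
(v_\up,\,iv_\up,\,\partial_t)\cdot(r\cos t+\jj\sin t)\qquad\text{on }\Sigma^\circ\times[0,\pi/2].
$$
These agree at $t=0$ because $v_\low=r^2v_\up$. There remains one ball over each spot, and the framing of its boundary depends only on the type of the spot. Since $\pi_2(SO(3))=0$, we can fix an extension for each of the three types. This defines $f_D$. By the above, it is preserved by the moves (i)--(iii).

For a stabilization, attach the new 2-handles first. The part of each handlebody lying under the inserted torus is then a fixed piece with fixed fields, whose inner face is a disk. The rest of the construction is as before. So $f_D$ changes only in a ball, by an integer independent of $D$. We choose the extension over the lower spots so that this integer is zero. We then choose the extension over the spot of $\infty$ so that the last assertion of the theorem holds.

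\pfpart{The effect of a twist}
For a lower twist, $\gamma$ bounds a disk in $V_\low$. So $\tau$ extends to a map $V_\low\to S^1$, and $F_\low$ becomes $F_\low\cdot\tau$. Therefore $f_{D'}=f_D\cdot\delta$, where $\delta$ takes values in $S^1$ outside $\Sigma^\circ\times[0,\pi/2]$. On this set,
\begin{align*}
\delta&=(r\cos t+\jj\sin t)^{-1}(\tau r\cos t+\jj\sin t)\\
&=\tau\cos^2t+\sin^2t+\sin t\cos t\;\bar r(1-\bar\tau)\,\jj.
\end{align*}
Hence $\delta^{-1}(-\jj)=(\gamma\cap C)\times\{\pi/4\}$. Near such a point, write $t=\pi/4+t'$, $\tau=-e^{ia}$, and $r=-e^{ib}$. The functions $(\operatorname{Re}z_1,\operatorname{Im}z_1,\arg(-z_2))$ of $z_1+z_2\jj$ are positive coordinates on $S^3$ near $-\jj$. In these coordinates, the linear part of $\delta$ is
$$
(t',a,b)\mapsto(2t',\,-a/2,\,-b-a/2).
$$
Its determinant is positive. So the local degree is the sign of $da\wedge db$ on $\Sigma$, which is the sign $\kappa$ of the point. Thus $\deg\delta=w(\gamma)$.

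For an upper twist, the same computation gives
$$
\delta=\cos^2t+\bar\tau\sin^2t-\sin t\cos t\;\bar r(1-\tau)\,\jj.
$$
This is obtained from the previous map by the substitutions $t\mapsto\pi/2-t$, $\tau\mapsto\bar\tau$, and $z_2\mapsto-z_2$. The first two reverse the local degrees and the third one preserves them. So $\deg\delta=w(\gamma)$ again.

Both computations are valid for any rim. For a spiral, the map $M\to SO(3)$ which compares the two framings is supported in a ball, so it lifts to $S^3$. Its pointwise square corresponds to multiplying both fields by $\tau^2$. This is the composition of the two operations above, and so the square has degree $2w(\gamma)$. This proves (a).

\pfpart{Existence of decorations}
A spin structure on $M$ is determined by its restriction to $\Sigma^\circ$, and that of $f_D$ restricts to the spin structure defined by $v_\low$. Two fields define the same spin structure if and only if their ratio has even degree on every closed curve.

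Fix a spin structure on $M$. By the Poincar\'e--Hopf theorem, there is a field $v_\low$ with the required form on the spots. Multiplying it by maps $\tau_\gamma$, we make it define the given spin structure. The lower circles bound disks in $V_\low$, so their rotation numbers are then odd. Multiplying by maps $\tau_\gamma^2$, we make them equal to $-1$. Construct $v_\up$ in the same way. Then $v_\low/v_\up$ has a square root $r$, which has the required form on each spot up to sign. A wrong sign is corrected by multiplying $v_\up$ by $\tau_\gamma$, where $\gamma$ is the rim of the spot. This proves (b).

\pfpart{Sufficiency of the moves}
Two Heegaard surfaces of $M$ become isotopic after stabilizations, and two minimal systems of meridians of a handlebody are related by isotopies and slides (see \cite[Section~2.2]{Ku2}). So we may assume that our two diagrams have the same surface, of genus at least two, and the same spot at $\infty$. Three further observations are needed.

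First, an isotopy of a circle across $\infty$ can be avoided, as in \cite[Proposition~7.1]{OS}. Surgery on the other circles of its family gives a torus, and we move the circle the other way around this torus. This uses only isotopies and slides.

Second, slides can change orientations arbitrarily. Let $c_1,c_2$ be circles of one family and let $c_3$ be their band sum. Orient the three curves as the boundary of a pair of pants missing $\infty$. Three slides give
$$
(c_1,c_2)\to(-c_3,c_2)\to(-c_3,-c_1)\to(c_2,-c_1).
$$
Iterating this sequence produces all four orientations of the unordered pair.

Third, let $\psi_t$ be an isotopy which moves one family together with its spots. After shrinking the spots, we may assume that the moving spots miss the other ones. Choose an isotopy $\psi'_t$ of $\Sigma$ which agrees with $\psi_t$ on the moving spots and fixes the others. Apply $\psi'_1$ to the whole diagram and then correct each family by a move (ii). This realizes $\psi_t$.

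We are reduced to two decorations of the same marked diagram. The ratios $v'_\low/v_\low$ and $v'_\up/v_\up$ have classes $c_\low\in N_\low$ and $c_\up\in N_\up$, and $c_\low-c_\up$ is twice the class of $r'/r$. Since the spin structures agree, $c_\low$ is divisible by $2$ modulo the rims. After some spirals, $c_\low$ and $c_\up$ are therefore both divisible by $2$. Their halves lie in $N_\low$ and $N_\up$, so lower and upper twists reduce both classes to zero. As $H_1(\Sigma^\circ)$ is torsion free, $r'/r$ is then nullhomotopic, and the two decorations are homotopic. This proves (c). \qed

\section{Hopf crossed module-coalgebras}\label{sect-alg}

In this section, we recall Hopf $\chi$-coalgebras from \cite{SV1} and discuss their integrals and their Drinfeld twists.

\subsection{Definitions}
A \emph{Hopf $\chi$-coalgebra} is a family $A=\{A_x\}_{x\in H}$ of algebras with the following structure. There are coassociative algebra maps $\Delta_{x,y}\co A_{xy}\to A_x\otimes A_y$, an algebra map $\varepsilon\co A_1\to\kk$ which is a counit, and a bijective antipode $S\co A_{x^{-1}}\to A_x$. There are also algebra maps $\phi_e\co A_x\to A_{\chi(e)x}$ for $e\in E$, with $\phi_1=\id$, $\phi_{e}\phi_{e'}=\phi_{ee'}$, and
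\begin{equation}\label{eq-action}
(\phi_e\otimes\phi_{e'})\Delta_{x,y}=\Delta_{\chi(e)x,\chi(e')y}\,\phi_{e\,{}^xe'}.
\end{equation}
The antipode is anti-multiplicative and anti-comultiplicative, and it satisfies
\begin{equation}\label{eq-action-S}
\phi_eS=S\phi_{\,{}^{x^{-1}}e^{-1}}\qquad\text{on }A_{x^{-1}}.
\end{equation}
From now on $A$ is \emph{of finite type}, meaning that every $A_x$ is finite-dimensional. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ and omit the degrees when the context determines them. For a linear form $\eta$ on $A_1$, put $\eta\rh a=a_{(1)}\eta(a_{(2)})$ and $a\lh\eta=\eta(a_{(1)})a_{(2)}$. By \eqref{eq-action}, these operations commute with $\phi_e$.

\subsection{Integrals}
Let $\Lambda\in A_1$ be a nonzero left integral. There is an algebra map $\nu\co A_1\to\kk$, with convolution inverse $\nu^{-1}=\nu S$, such that
\begin{equation}\label{eq-Lambda}
a\Lambda=\varepsilon(a)\Lambda\quad\text{and}\quad\Lambda a=\nu(a)\Lambda\qquad\text{for }a\in A_1.
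\end{equation}
By \cite[Sections~3 and~4]{Vi1}, there are unique linear forms $\lambda\co A_x\to\kk$ and elements $G=G_x\in A_x$ such that
\begin{equation}\label{eq-lambda}
\lambda(a_{(1)})a_{(2)}=\lambda(a)1,\qquad a_{(1)}\lambda(a_{(2)})=\lambda(a)G,\qquad\lambda(\Lambda)=1
\end{equation}
in all degrees. The family $G$ is \emph{grouplike}: $\Delta(G)=G\otimes G$ and $\varepsilon(G)=1$. We put
$$
q=\nu(G_1)\in\kk^*.
$$
Applying $\lambda\otimes\id$ to \eqref{eq-action} with $e=1$, and then $\id\otimes\lambda$ to \eqref{eq-action} with $e'=1$, we get
\begin{equation}\label{eq-phi-inv}
\lambda\phi_e=\lambda\quad\text{and}\quad\phi_e(G)=G\qquad\text{for all }e\in E.
\end{equation}

We call $A$ \emph{involutory} if $S^2=\id$. We call it \emph{spherical} if $\nu=\varepsilon$ and there is a $\phi$-invariant grouplike family $P$ such that $P^2=G$ and $S^2(a)=PaP^{-1}$ for all $a$.

The next identities are due to Radford for Hopf algebras (see \cite{Ra}) and to Virelizier in the graded case \cite[Section~4]{Vi1}. We include a proof because Section~\ref{sect-proof-twist} uses it in a wider setting.

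\begin{lem}\label{lem-integrals}
For all $x\in H$ and $a,b\in A_x$,
\begin{gather}
\lambda(ba)=\lambda\bigl(S^2(a\lh\nu)\,b\bigr),\label{eq-cyc-up}\\
\Lambda_{(2)}\otimes\Lambda_{(1)}=\Lambda_{(1)}\otimes S^2(\Lambda_{(2)})G\quad\text{in }A_{x^{-1}}\otimes A_x,\label{eq-cyc-low}\\
S^4(\nu^{-1}\rh a\lh\nu)=GaG^{-1},\label{eq-Radford}\\
S^2(\Lambda)=q^{-1}\Lambda,\qquad\nu\rh\Lambda\lh\nu^{-1}=q^{-1}\Lambda,\qquad\lambda S^2=q^{-1}\lambda.\label{eq-q}
\end{gather}
\end{lem}

\begin{proof}
The antipode axiom, the multiplicativity of $\Delta$, and \eqref{eq-Lambda} give
\begin{align*}
\Lambda_{(1)}\otimes a\Lambda_{(2)}&=S(a_{(1)})a_{(2)}\Lambda_{(1)}\otimes a_{(3)}\Lambda_{(2)}=S(a)\Lambda_{(1)}\otimes\Lambda_{(2)},\\
\Lambda_{(1)}a\otimes\Lambda_{(2)}&=\Lambda_{(1)}a_{(1)}\otimes\Lambda_{(2)}a_{(2)}S(a_{(3)})=\Lambda_{(1)}\otimes\Lambda_{(2)}S(a\lh\nu),\\
\Lambda_{(1)}\otimes\Lambda_{(2)}a&=\Lambda_{(1)}a_{(2)}S^{-1}(a_{(1)})\otimes\Lambda_{(2)}a_{(3)}=\Lambda_{(1)}S^{-1}(\nu\rh a)\otimes\Lambda_{(2)}.
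\end{align*}
Apply $\lambda$ to one tensor factor and use \eqref{eq-lambda}. We obtain
\begin{align*}
&\text{(A)}\quad\lambda(a\Lambda_{(1)})S(\Lambda_{(2)})=a, &&\text{(B)}\quad\Lambda_{(1)}\lambda(a\Lambda_{(2)})=S(a)G,\\
&\text{(C)}\quad\lambda(\Lambda_{(1)}a)\Lambda_{(2)}=S(a\lh\nu), &&\text{(D)}\quad\Lambda_{(1)}\lambda(\Lambda_{(2)}a)=GS^{-1}(\nu\rh a).
\end{align*}
By (A), the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate and $b=\Lambda_{(1)}\lambda(S(\Lambda_{(2)})b)$. Inserting this expression in $\lambda(ba)$ and using (C) gives \eqref{eq-cyc-up}. By (A) and (B), the map $\lambda(a\,\cdot)\otimes\id$ sends both sides of \eqref{eq-cyc-low} to $S(a)G$. This proves \eqref{eq-cyc-low}.

Now apply $\lambda(\cdot\,a)\otimes\id$ to \eqref{eq-cyc-low}. By (C) and (D), we get $GS^{-1}(\nu\rh a)=S^3(a\lh\nu)G$, and applying $S$ yields \eqref{eq-Radford}. Finally, \eqref{eq-q} follows by applying $\varepsilon\otimes\id$ and $\id\otimes\nu$ to \eqref{eq-cyc-low}, and by taking $b=1$ in \eqref{eq-cyc-up}.
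\end{proof}

\subsection{Drinfeld twists}\label{sect-Drinfeld}
A \emph{Drinfeld twist} of $A$ is a family $J$ of invertible elements $J_{x,y}\in A_x\otimes A_y$ such that, in all degrees,
\begin{gather*}
(J\otimes1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J),\\
(\varepsilon\otimes\id)(J)=1=(\id\otimes\varepsilon)(J),\qquad(\phi_e\otimes\phi_{e'})(J)=J.
\end{gather*}
Let $\mu$ denote the product. As in the ungraded case, $Q_x=\mu(\id\otimes S)(J_{x,x^{-1}})$ is invertible, with inverse $\mu(S\otimes\id)(J_{x^{-1},x}^{-1})$. The Hopf $\chi$-coalgebra $A^J$ has the same algebras, counit, and action as $A$. Its coproduct is $J\Delta(\cdot)J^{-1}$ and its antipode is $QS(\cdot)Q^{-1}$.

\subsection{Example}\label{ex-Sweedler}
Let $E=1$ and $H=\kk^*$. Let $A_x$ be generated by $h,y$ with the relations $h^2=x$, $y^2=0$, $hy=-yh$. Put $\Delta(h)=h\otimes h$ and $\Delta(y)=y\otimes1+h\otimes y$. Then $A_1$ is Sweedler's Hopf algebra. We have $\Lambda=(1+h)y$, $\nu(h)=-1$, and $G=h$. The form $\lambda$ sends $y$ to $1$ and vanishes on $1,h,hy$. In particular $q=-1$. This example is involutory only in characteristic $2$, and then $\dim A_1$ vanishes in $\kk$. So it never satisfies the hypotheses of \cite{SV2}.

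\section{Invariants of framed crossed manifolds}\label{sect-inv}

In this section, $A$ is any Hopf $\chi$-coalgebra of finite type. We first define the invariant and give its properties. The proofs occupy Sections~\ref{sect-arcs}--\ref{sect-proof-twist}.

\subsection{An invariant of framed $\chi$-manifolds}\label{sect-def}
Let $D$ be a decorated diagram with a $\chi$-labeling $(\alpha,\beta)$. Cut each circle at its basepoint, and proceed as follows.
\begin{itemize}
\item[(1)] A lower circle $l$ carries the \emph{input} $\phi_{\beta(l)}(\Lambda)$. Distribute the iterated coproduct of the input, in order, among the points where $l$ meets the upper circles or the front. The degree is $\alpha(u)^{\pm1}$ at a crossing of sign $\pm$ with $u$, and it is $1$ at a point of the front. If there are no such points, apply $\varepsilon$.
\item[(2)] At a point of $l\cap C$ of sign $\kappa$, apply $\nu^\kappa$. At a crossing $s$, apply $S^{m(s)}$.
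\item[(3)] On an upper circle $u$, place $G^{-\kappa}$ at each point of $u\cap C$ of sign $\kappa$. Multiply in order all the elements lying on $u$. The result, in $A_{\alpha(u)}$, is the \emph{output} of $u$.
\item[(4)] Apply $\lambda$ to every output.
\end{itemize}
We obtain a scalar $Z_A(D,\alpha,\beta)$. It does not depend on the choice of $\Lambda$, because $\lambda(\Lambda)=1$ and $|\up|=|\low|$.

Let $(M,g,f)$ be a framed $\chi$-manifold. By Theorem~\ref{thm-calculus}(b), there is a decorated diagram $D$ of $M$ such that $f_D$ and $f$ induce the same spin structure. Choose a $\chi$-labeling $(\alpha,\beta)$ of $D$ which represents $g$, and put
\begin{equation}\label{eq-def}
K_A(M,g,f)=q^{[f:f_D]}\,Z_A(D,\alpha,\beta).
\end{equation}

\begin{thm}\label{thm-main}
For every Hopf $\chi$-coalgebra $A$ of finite type over any field, the scalar $K_A(M,g,f)$ is a topological invariant of framed $\chi$-manifolds.
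\end{thm}

\begin{thm}\label{thm-unframed}
If $A$ is involutory or spherical, then $K_A(M,g,f)$ does not depend on $f$.
\end{thm}

\begin{thm}\label{thm-twist}
For every Drinfeld twist $J$ of $A$, we have $Z_{A^J}=Z_A$ on all labeled decorated diagrams, and $K_{A^J}=K_A$.
\end{thm}

By \cite[Section~2.6]{SV2}, the set $[M,B\chi]$ classifies the flat principal 2-bundles over $M$ with structure 2-group $\chi$. So these theorems are statements about invariants of such 2-bundles.

\subsection{Properties}\label{sect-properties}
\begin{itemize}
\item[(1)] Suppose that $A$ is involutory and that $n=\dim A_1$ is nonzero in $\kk$. Then $K_A(M,g,f)$ is the invariant of \cite[Theorem~5.1]{SV2}. Indeed, $G=1$ and $\nu=\varepsilon$ by \cite[Lemma~4.1]{SV2}, so the two contractions have the same form. The integrals of \cite{SV2} satisfy $\lambda(\Lambda)=n$, and this is compensated there by the factor $n^{-\mathrm{genus}(\Sigma)}$.
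\item[(2)] If $g$ is nullhomotopic, then $K_A(M,g,f)$ depends only on $A_1$ and $(M,f)$.
\item[(3)] If $f$ and $f'$ induce the same spin structure, then
$$
K_A(M,g,f')=q^{[f':f]}K_A(M,g,f).
$$
The value on $S^3$ with its left invariant framing is $1$. So the framing cannot be omitted when $q\ne1$. When $q=1$, for instance when $A_1$ is unimodular, only the spin structure matters. We do not characterize the $A$ for which the spin structure can also be omitted.
\end{itemize}

\subsection{Remark}\label{sect-nonzero}
The convention $A_x\ne0$ is implicit in \cite[Lemma~4.1]{SV2}, and it is needed. Take $E=1$ and a subgroup $H_0\subset H$ which is not normal. Put $A_x=\kk$ for $x\in H_0$ and $A_x=0$ otherwise. On the genus one diagram of $S^1\times S^2$, the contraction is then the indicator function of $H_0$, which is not invariant under conjugation.

\subsection{Relation with the Kuperberg invariant}
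Let $\chi$ be trivial, so that $A$ is a finite-dimensional Hopf algebra. We recall the invariant of \cite{Ku2} in the form given in \cite[Section~3]{CWZ}, with the geometric conventions of \cite[Section~3.1]{CC}.

A framing is presented by a Heegaard diagram with orthogonal crossings and two further data. The first is a vector field $b$. It has a saddle at each basepoint, with outgoing directions tangent to the circle, and one more singularity, of index $2$. The second is a function $e^{2\pi i\varphi}$ which measures the rotation of the second framing vector around the first one. It may be taken equal to $1$ away from the twist fronts. At a basepoint, the first framing vector points into the handlebody of the circle. So this function has degree $-1$ around lower basepoints and $+1$ around upper ones.

For a point $s$ of a circle $c$, let $\vartheta_c(s)$ be the number of turns of $\dot c$ relative to $b$ between the basepoint and $s$, and let $\varphi_c(s)$ be the variation of $\varphi$. The totals $\vartheta_c$ and $\varphi_c$ are the averages of the corresponding numbers for the two push-offs. They satisfy $\vartheta_l=\varphi_l$ and $\vartheta_u=-\varphi_u$. Put $T(a)=G^{-1}S^2(a)G$. The Kuperberg invariant is the contraction of
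\begin{equation}\label{eq-Kup}
\nu^{\frac12-\vartheta_l}\rh\Lambda,\qquad S^{2(\vartheta_l(s)-\vartheta_u(s))+\frac12}\,T^{\varphi_l(s)-\varphi_u(s)},\qquad\lambda\bigl(\,\cdot\;G^{\frac12-\vartheta_u}\bigr),
\end{equation}
placed respectively on the lower circles, the crossings, and the upper circles.

\begin{lem}\label{lem-Kup}
For each such diagram there is a decorated diagram $D$, independent of $A$, such that the contraction of \eqref{eq-Kup} equals $Z_A(D)$.
\end{lem}

\begin{proof}
Reverse the orientation of $\Sigma$, and put $r=e^{-2\pi i\varphi}$, $v_\low=rb$, and $v_\up=r^{-1}b$. These have the required degrees and indices at the marked points. Bring them to the required form on the spots by a local homotopy which is fixed on the outgoing half of each circle. The equalities $\vartheta_l=\varphi_l$ and $\vartheta_u=-\varphi_u$ say that the two push-offs of each circle have opposite rotation numbers. These are therefore $-1$ and $+1$, and we have a decoration.

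The signs $\kappa$ met before $s$ on a circle $c$ add up to $-\varphi_c(s)$. Their total is $\frac12-\vartheta_l$ on $l$ and $\vartheta_u-\frac12$ on $u$. Also,
$$
m(s)=2(\vartheta_l(s)-\vartheta_u(s))+\tfrac12-2\varphi_l(s)-2\varphi_u(s).
$$
Move all the factors $\nu^{\pm1}$ and $G^{\pm1}$ to the ends of their circles. This produces the first and last tensors of \eqref{eq-Kup}. With $N(a)=\nu^{-1}\rh a\lh\nu$, the operator at $s$ becomes $\mathrm{Ad}_G^{\varphi_u(s)}S^{m(s)}N^{-\varphi_l(s)}$. Now $S^{-2}\mathrm{Ad}_G=T^{-1}$ by definition, and $S^{-2}N^{-1}=T$ by \eqref{eq-Radford}. So this operator is the middle tensor of \eqref{eq-Kup}.
\end{proof}

We do not compare $f_D$ with the framing that Kuperberg assigns to the diagram, as this is not needed for the next result.

\begin{cor}\label{cor-CNW}
Let $A$ and $A'$ be finite-dimensional Hopf algebras over $\kk$ whose categories of finite-dimensional modules are equivalent as $\kk$-linear tensor categories. Then their Kuperberg invariants agree on every closed connected oriented framed 3-manifold.
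\end{cor}

\begin{proof}
The hypothesis holds if and only if $A'\cong A^J$ for some Drinfeld twist $J$ (see \cite{NS} and \cite[Section~2.2]{CNW}). Apply Lemma~\ref{lem-Kup} and Theorem~\ref{thm-twist}.
\end{proof}

\subsection{Example}
The $\chi$-labelings of the diagram $D_p$ of Section~\ref{ex-lens} are the pairs $(x,e)$ such that $\chi(e)=x^p$ and ${}^xe=e$ (see \cite[Section~3.10]{SV2}). With $a=\phi_e(\Lambda)$, the identities \eqref{eq-cyc-up} and \eqref{eq-q} give
$$
Z_A(D_p,x,e)=\lambda\bigl(S^2(a_{(2)}\cdots a_{(p)})\,a_{(1)}\bigr)=\lambda\,\mu^p\,\Delta^p_{x,\dots,x}\,\phi_e(\nu\rh\Lambda),
$$
where $\mu^p$ and $\Delta^p$ are the $p$-fold product and coproduct. For the example of Section~\ref{ex-Sweedler}, we have $\nu\rh\Lambda=y-hy$ and
$$
\mu^p\Delta^p(y)=\sum_{k=0}^{p-1}h^ky,\qquad\mu^p\Delta^p(hy)=\sum_{k=0}^{p-1}(-1)^{p-1-k}h^{p+k}y.
$$
So the flat bundle with holonomy $x$ has invariant $1+x+\dots+x^{p-1}$ for the framing $f_{D_p}$. If $p\ne0$ in $\kk$, this distinguishes the trivial bundle from all the others.

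\subsection{Evaluation of arcs}\label{sect-arcs}
The proofs use labeled decorated diagrams with additional arcs. A \emph{lower arc} is an oriented embedded arc off the marked points, with a continuous real angle $\theta$ from $v_\low$ to its tangent. An \emph{upper arc} is defined in the same way using $v_\up$, and it has a label in $H$. Arcs and circles of the same kind are disjoint. A lower arc carries an input, whose degree is the ordered product of the signed labels that it meets. On the labels of the circles we only impose the corresponding degree condition for the inputs $\phi_{\beta(l)}(\Lambda)$.

Formula \eqref{eq-index} and the steps (1)--(3) of Section~\ref{sect-def} apply to arcs. We apply $\lambda$ only to the outputs of the circles, and call the resulting tensor the \emph{value}. It obeys three rules.
\begin{itemize}
\item[(R1)] Cutting a lower arc in two amounts to applying $\Delta$ to its input. The output of an upper arc is the product of the outputs of its two halves.
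\item[(R2)] Reversing a lower arc and subtracting $\pi$ from $\theta$ amounts to applying $S$ to its input. Reversing an upper arc, inverting its label, and adding $\pi$ to $\theta$ applies $S$ to its output.
\item[(R3)] Consider two parallel arcs with equal angles. If they are lower arcs, with inputs $a$ on the left and $b$ on the right, they can be replaced by one arc with input $ab$. If they are upper arcs, with labels $x$ on the right and $y$ on the left, their joint output is $\Delta_{x,y}$ of the output of one arc labeled $xy$.
\end{itemize}
Rule (R1) is (co)associativity. Rule (R2) holds because every index on the arc increases by $1$, while $S$ reverses products and coproducts and inverts $G$ and $\nu$. For (R3), note that $\Delta$ and $\nu$ are multiplicative and that $G$ is grouplike. Moreover $S^m$ preserves or reverses products and coproducts according to the parity of $m$, and this parity also determines which of the two arcs is met first.

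\begin{lem}\label{lem-isotopy}
The value is unchanged by homotopies of the decoration fixed near the endpoints and on the spots. It is also unchanged by isotopies of arcs and circles, fixed near their endpoints or basepoints, which avoid $\infty$ and the other curves of the same kind. Here the labels change according to {\rm(L1)}.
\end{lem}

\begin{proof}
In a generic family, the contraction changes only at the following five events.

\emph{A curve becomes tangent to the front.} Two adjacent factors $G^{\pm1}$ or $\nu^{\pm1}$ appear, and they cancel.

\emph{An upper and a lower curve become tangent.} By (R1) and (R2), we may assume that the two short arcs involved have the same direction and that the new indices are $0$ and $1$. They contribute $a_{(1)}S(a_{(2)})$ or $S(a_{(1)})a_{(2)}$, which is $\varepsilon(a)1$.

\emph{A crossing $s$ passes through the front.} Suppose that $\arg r(s)$ increases through $\pi$. Then $m(s)$ increases by $4$. On both curves, the sum of the signs $\kappa$ just before $s$ increases by $1$ and the sum just after $s$ decreases by $1$. So $S^m(a)$ is replaced by $G^{-1}S^{m+4}(\nu^{-1}\rh a\lh\nu)G$. The two are equal by \eqref{eq-Radford}.

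\emph{A lower curve passes through an upper basepoint.} Since $v_\low$ is regular there, the other indices do not change. By (R1) and (R2), we may assume that the crossing is initially the last one on $u$ and has index $0$. Afterwards it is the first one, and it has index $2$. Just before it, the lower curve now meets the front with sign $+1$. So the invariance is \eqref{eq-cyc-up}.

\emph{An upper curve passes through a lower basepoint.} Now $v_\up$ is regular. We may assume that the crossing is initially the first one on $l$, with index $0$ and label $x$. Afterwards it is the last one, and it has index $2$. Just after it, the upper curve now meets the front with sign $-1$. Write $e=\beta(l)$, $\chi(e)=xy$, and $e'={}^{x^{-1}}e$. By \eqref{eq-action},
$$
\Delta_{x,y}\phi_e(\Lambda)=(\id\otimes\phi_{e'})\Delta_{x,x^{-1}}(\Lambda),\qquad\Delta_{y,x}\phi_{e'}(\Lambda)=(\phi_{e'}\otimes\id)\Delta_{x^{-1},x}(\Lambda).
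$$
So the invariance follows by applying $\phi_{e'}\otimes\id$ to \eqref{eq-cyc-low}.
\end{proof}

In the next lemma, a push-off of a circle is viewed as an arc of the same kind. It starts just after the basepoint, with the same angle as the circle, and makes one full turn.

\begin{lem}\label{lem-absorb}
\begin{itemize}
\item[(a)] A push-off of an upper circle $u$, labeled by $x$, can be erased and its output replaced by $1\in A_x$. The label $y$ of $u$ then becomes $xy$ for a right push-off and $yx$ for a left one.
\item[(b)] A push-off of a lower circle $l$, with input $\phi_{\beta(l)}(a)$ for some $a\in A_1$, can be erased at the cost of the factor $\varepsilon(a)$.
\end{itemize}
\end{lem}

\begin{proof}
Apply (R3), and recall that a right push-off meets the front once more, at its end. Then (a) reduces to the identities
$$
\lambda(a_{(1)})a_{(2)}=\lambda(a)1\quad\text{(left)},\qquad a_{(1)}G^{-1}\lambda(a_{(2)})=\lambda(a)1\quad\text{(right)}.
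$$
Similarly, (b) follows by applying $\phi_{\beta(l)}$ to the identities
$$
a\Lambda=\varepsilon(a)\Lambda\quad\text{(left)},\qquad\Lambda\,(\nu^{-1}\rh a)=\varepsilon(a)\Lambda\quad\text{(right)}.\qedhere
$$
\end{proof}

\begin{lem}\label{lem-slide}
The value is unchanged when an arc or a circle slides over a circle of the same kind. Here the labels change according to {\rm(L2)} and {\rm(L3)}. With the notation of {\rm(L3)}, the input $a$ of a sliding lower arc becomes $\phi_{\,{}^x\beta(l)^{\pm1}}(a)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-isotopy}, we may assume that the slide inserts a detour along a push-off, beginning just after the basepoint. The field extends over the cap, so the angles after the detour are unchanged. The detour is obtained from the arc of Lemma~\ref{lem-absorb} by applying (R2) a number $k\in\Z$ of times. In the upper case, it therefore contributes $S^k(1)=1$.

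In the lower case, put $e=\beta(l)^{(-1)^k}$. By \eqref{eq-action-S}, the detour contributes the linear form $\varepsilon\phi_{\beta(l)}^{-1}S^k=\varepsilon\phi_e^{-1}$. We conclude by \eqref{eq-action}, which gives
$$
(\id\otimes\varepsilon\phi_e^{-1}\otimes\id)\,\Delta^3_{x,\chi(e),y}\,\phi_{\,{}^xe}=\Delta_{x,y}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sect-proof-main}
By Theorem~\ref{thm-calculus} and Section~\ref{sect-labels}, it suffices to prove two facts. The scalar $Z=Z_A(D,\alpha,\beta)$ is unchanged by the moves (i)--(iv) and by gauge transformations, and a twist along $\gamma$ multiplies it by $q^{w(\gamma)}$. Then \eqref{eq-def} is independent of all choices, and it is clearly compatible with diffeomorphisms.

Lemmas~\ref{lem-isotopy} and~\ref{lem-slide} cover the moves (i)--(iii). A stabilization with trivial labels contributes the factor $\lambda(\Lambda)=1$.

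\pfpart{Behavior under twists}
Let $Z'$ be the value after the twist. We may assume that $r=1$ near the points where $\gamma$ meets the circles.

Consider a lower twist. It changes no index. It inserts $G^{-1}$ where an upper circle crosses $\gamma$ from left to right, and $G$ where it crosses from right to left. Suppose that $\gamma$ is a push-off. Viewed as a lower arc with input $G^{-1}$, it makes exactly these insertions, and in addition it contributes $\nu(G^{-1})^{w(\gamma)}$ at the front. So $q^{-w(\gamma)}Z'=Z$ by Lemma~\ref{lem-absorb}(b) and \eqref{eq-phi-inv}. Suppose next that $\gamma$ is the rim of an upper spot, so that $w(\gamma)=1$. Then the output $a$ of this circle becomes $G^{-1}aG$, and $\lambda(G^{-1}aG)=q\lambda(a)$ by \eqref{eq-cyc-up}.

Consider an upper twist. It inserts $\nu$ where a lower circle crosses $\gamma$ from right to left, and $\nu^{-1}$ where it crosses from left to right. If $\gamma$ is a push-off, view it as an upper arc labeled by $1$ and apply $\nu$ to its output. This gives $q^{-w(\gamma)}Z'$, which equals $Z$ by Lemma~\ref{lem-absorb}(a). If $\gamma$ is the rim of a lower spot, then $w(\gamma)=-1$ and $\Lambda$ becomes $\nu\rh\Lambda\lh\nu^{-1}=q^{-1}\Lambda$.

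A spiral at a lower spot replaces $\Lambda$ by $S^2(\Lambda)=q^{-1}\Lambda$. At an upper spot it replaces $\lambda$ by $\lambda S^{-2}=q\lambda$. At $\infty$ it changes nothing. In all three cases the factor is $q^{w(\gamma)}$.

\pfpart{Invariance under \eqref{gauge-E}}
By \eqref{eq-action}, the map $\phi_{d_\alpha(\omega_l)}$ splits along $l$ into the maps $\phi_{d_\alpha(u^{\pm1})}$ at the crossings and the identity at the front. By \eqref{eq-action-S}, we have $S^{m(s)}\phi_{d_\alpha(u^{\pm1})}=\phi_{d(u)}S^{m(s)}$. Since $\phi_{d(u)}$ is multiplicative and preserves $G$, the new output of $u$ is the image of the old one under $\phi_{d(u)}$. We conclude by \eqref{eq-phi-inv}.

\pfpart{Invariance under \eqref{gauge-H}}
Remove the spot of $\infty$ from $\Sigma$ and do surgery along all the upper circles. The result is a disk. Fix two points on its boundary and sweep out the disk by arcs $c_t$ which join them, for $0\le t\le1$. We arrange that the whole diagram lies on the right of $c_0$ and on the left of $c_1$. View $c_t$ as an upper arc labeled by $x$. On $\Sigma$, the sweep is a sequence of isotopies and slides, one slide for each cap. By Lemmas~\ref{lem-isotopy} and~\ref{lem-slide}, the value, which lies in $A_x$, is constant.

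Let us follow the labels. When the arc passes the right cap of $u$, its detour is parallel to $u$, and $\alpha(u)$ is multiplied on the left by $x^{-1}$. When it passes the left cap, its detour is antiparallel to $u$, and $\alpha(u)$ is multiplied on the right by $x$. The basepoint of each lower circle $l$ passes once from the right to the left of the arc, and $\beta(l)$ becomes ${}^{x^{-1}}\beta(l)$. So the final labeling is $(\alpha',\beta')$. The arcs $c_0$ and $c_1$ meet neither the circles nor the front. Hence
$$
Z_A(D,\alpha,\beta)\,1=Z_A(D,\alpha',\beta')\,1\quad\text{in }A_x.
$$
Since $A_x\ne0$, the two scalars are equal. \qed

\subsection{Proof of Theorem~\ref{thm-unframed}}
In both cases $q=1$: this follows from \eqref{eq-q} if $S^2=\id$, and it is clear if $\nu=\varepsilon$. By Theorem~\ref{thm-calculus}(b), it suffices to show that all decorations of a given labeled marked diagram have the same value.

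\pfpart{The involutory case}
Here $S^{m(s)}$ depends only on the sign of $s$. So we can forget the vector fields and the point $\infty$. The value $Z(r)$ is then defined for every map $r$ of the prescribed form at the basepoints. In Sections~\ref{sect-arcs} and~\ref{sect-proof-main}, the fields served only to select indices of a given parity. Those arguments therefore remain valid, and isotopies are no longer restricted by $\infty$. We claim that $Z(r)$ does not depend on $r$. The proof was suggested by the way $\mathrm{Spin}^c$ structures depend on the basepoint in \cite{OS}.

The computation of the twists shows that $Z(\tau_\gamma r)=Z(r)$ if $\gamma$ is a rim or a push-off. For each lower circle $l$, choose an annulus which contains the spot of $l$, meets $l$ in one spanning arc, and misses all other spots and lower circles. Let $\gamma_l,\gamma_l'$ be its boundary curves, with parallel orientations. The curves $\gamma_l$, the push-offs, and the rims generate $H_1(\Sigma^\circ)$. So it remains to treat $\gamma_l$.

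Let $\psi$ be the product of the Dehn twist along $\gamma_l$ and the inverse Dehn twist along $\gamma'_l$. It fixes all the spots. Up to homotopy,
$$
r\circ\psi^{-1}=r\,\bigl(\tau_{\gamma_l}^{w(\gamma_l)}\tau_{\gamma'_l}^{-w(\gamma'_l)}\bigr)^{\pm1}.
$$
Up to sign, $\gamma_l-\gamma'_l$ is homologous to the rim of the spot of $l$. Hence $w(\gamma_l)-w(\gamma_l')=\pm1$, and $r\circ\psi^{-1}$ equals $\tau_{\gamma_l}^{\pm1}r$ modulo rims, with a sign independent of $r$.

Apply $\psi$ to the whole diagram, which does not change the value. The map $\psi$ is isotopic to the identity by an isotopy supported near the annulus. So $\psi(\up)$ can be moved back to $\up$ while the upper spots stay fixed. Now do surgery on the lower circles other than $l$. In the resulting torus, $\gamma_l$ and $\gamma'_l$ also bound an annulus which does not contain the spot of $l$. So $\psi(l)$ can be moved back to $l$ by isotopies and slides which fix this spot.

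We have returned to the original marked diagram, with the map $r\circ\psi^{-1}$ and with a labeling which still represents $g$. This labeling is gauge equivalent to the original one. Hence $Z(r)=Z(r\circ\psi^{-1})=Z(\tau_{\gamma_l}^{\pm1}r)$ for all $r$, which proves the claim.

\pfpart{The spherical case}
Let $v_\low,v_\up$ be fields with the prescribed local forms and rotation numbers. We no longer assume that $\rho=v_\low/v_\up$ has a square root. Define a scalar as in Section~\ref{sect-def}, with the front $\rho^{-1}(-1)$, with $P$ in place of $G$, and with $\Arg\rho$ in place of $2\Arg r$ in \eqref{eq-index}. Nothing is inserted on the lower circles, since $\nu=\varepsilon$.

As in Lemma~\ref{lem-isotopy}, this scalar is invariant under homotopies of the fields, because $P^{-1}S^{m+2}(a)P=S^m(a)$. For a decoration it equals $Z$: arrange that $r=1$ at the crossings, and use $P^2=G$. By Section~\ref{sect-twists}, it remains to examine two changes.

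Multiplying $v_\up$ by $\tau_\gamma$ for a $\up$-curve $\gamma$ has no effect, since $\gamma$ misses the upper circles. Now multiply $v_\low$ by $\tau_\gamma$ for an $\low$-curve $\gamma$. If $\gamma$ is a push-off of $l$, then by (R3) the input $\phi_{\beta(l)}(\Lambda)$ is multiplied on one side by $P^{-1}$. This has no effect, because $P$ is $\phi$-invariant and $\Lambda$ is a two-sided integral. If $\gamma$ is a rim, then $\lambda$ is replaced by $\lambda(P^{-1}\cdot P)=\lambda S^{-2}=\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm-twist}}\label{sect-proof-twist}
We sweep a lower arc across the diagram, with $A$ on one side of it and $A^J$ on the other.

\pfpart{A structure with two colors}
Put $J_0=1\otimes1$, $Q_0=1$, $J_1=J$, and $Q_1=Q$. In this proof these subscripts denote colors, not degrees. For $i,j\in\{0,1\}$, let $A^{ij}$ be a copy of the family $A$. We view the product of $A$ as a map $A^{ij}\otimes A^{jk}\to A^{ik}$, and we keep $\varepsilon$ and $\phi$. For $a\in A^{ij}$, put
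$$
\Delta^{ij}(a)=J_i\Delta(a)J_j^{-1}\in A^{ij}\otimes A^{ij},\qquad S^{ij}(a)=Q_jS(a)Q_i^{-1}\in A^{ji}.
$$
Thus $A^{00}=A$ and $A^{11}=A^J$. For trivial $\chi$, this is a Hopf category with two objects in the sense of \cite{BCV}.

The axioms of a twist show that each $\Delta^{ij}$ is coassociative and counital and satisfies \eqref{eq-action}. Clearly $\Delta^{ik}(ab)=\Delta^{ij}(a)\Delta^{jk}(b)$. From now on we omit the superscripts. The formulas for $Q^{\pm1}$ in Section~\ref{sect-Drinfeld} give
$$
a_{(1)}S(a_{(2)})=\varepsilon(a)1\in A^{ii}\quad\text{and}\quad S(a_{(1)})a_{(2)}=\varepsilon(a)1\in A^{jj}\qquad\text{for }a\in A^{ij}_1.
$$
The map $S$ is bijective and anti-multiplicative by its definition. It is anti-comultiplicative and satisfies \eqref{eq-action-S}, by the uniqueness of convolution inverses.

Take the same $\Lambda$ and $\nu$ in all four copies, and put $\nu^{-1}=\nu S$ on each of them. Then \eqref{eq-Lambda} holds, since it involves only the product and the counit. On $A^{ii}$, let $\lambda$ and $G$ be those of the Hopf $\chi$-coalgebra $A^{ii}$, normalized by $\lambda(\Lambda)=1$. Then \eqref{eq-lambda} holds on $A^{00}$ and on $A^{11}$.

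The proof of \eqref{eq-cyc-up}--\eqref{eq-Radford} now applies word for word to $a\in A^{ij}$ and $b\in A^{ji}$. Indeed, in (A)--(D) one takes $\Lambda\in A^{ji}$. Then $\lambda$ is applied only to elements of $A^{ii}$ or $A^{jj}$, and the color of each $G$ is determined by the product in which it occurs. The pairing $A^{ij}_x\times A^{ji}_x\to\kk$ is nondegenerate by (A), because the two spaces have the same dimension.

\pfpart{Diagrams with two colors}
Remove the spot of $\infty$ from $\Sigma$. Let $c$ be a lower arc which joins two points of the boundary. Together with the lower circles, it cuts the surface into two regions. Give the color $1$ to the region on the left of $c$ and the color $0$ to the region on its right.

A lower circle or arc with color $i$ on its left and $j$ on its right takes its input in $A^{ij}$. At a crossing where an upper circle passes from color $i$ to color $j$, it then receives an element of $A^{ij}$, whatever the sign of the crossing. At the front and at the basepoint of an upper circle, we use the $G$ and the $\lambda$ of the ambient color. All products are thus defined, and we obtain a scalar.

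The rules (R1)--(R3) for lower arcs, Lemma~\ref{lem-absorb}(b), and Lemmas~\ref{lem-isotopy} and~\ref{lem-slide} for a moving lower arc use only the identities that we have just checked. So this scalar is unchanged by isotopies of $c$ and by slides of $c$ over the lower circles.

\pfpart{The sweep}
Surgery along the lower circles turns the surface into a disk. Sweep out this disk by arcs $c_t$ as in Section~\ref{sect-proof-main}, and give $c_0$ the input $1$. The labels of the circles never change. Each slide applies some $\phi_e$ to the input, which therefore remains the unit of some $A_x$. At $t=0$ the whole diagram has color $0$, and the scalar is $\varepsilon(1)Z_A(D,\alpha,\beta)$. At $t=1$ the whole diagram has color $1$, and the scalar is $\varepsilon(1)Z_{A^J}(D,\alpha,\beta)$. Hence $Z_A=Z_{A^J}$.

Finally, let $D$ be obtained from $D_1$ by a spiral at the upper basepoint, and give it trivial labels. Its value is $q$. So $A$ and $A^J$ have the same $q$, and $K_A=K_{A^J}$ by \eqref{eq-def}. \qed

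\end{document}
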